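\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\acc}{\widehat{q}}
\newcommand{\Rc}{R^{\mathit{conf}}}
\newcommand{\tick}{\triangleright}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}

\title{A Simpler Proof of the Complexity Results\\ for Small Term Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small term reachability problem asks whether a fixed term rewriting system can
rewrite a given term into one whose size does not exceed a given bound. Baader and Giesl
proved that it is in general NP-complete for length-reducing systems, N2ExpTime-complete
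(NExpTime-complete) for systems oriented by a size compatible (linear) polynomial order,
and PSpace-complete for systems oriented by a Knuth-Bendix order without special symbol.
They also showed that confluence helps only in the length-reducing case. We give a simpler,
self-contained proof of this classification. All lower bounds come from one simulation of
Turing machines, driven by an exchangeable clock of at most three rules. The
nondeterministic time bounds come from storing equal subterms only once. This replaces
the analysis of term sizes for polynomial orders, and shows that size compatibility is not
needed.
\end{abstract}

\section{Introduction}

A term rewriting system (TRS) is usually run until it produces a normal form. If the aim
is to make a term small, however, the best result may appear in the middle of a rewrite
sequence, and it may depend on the choice of the sequence. Baader and Giesl~\cite{BG}
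met this situation when shortening Description Logic proofs, and formalized it as the
\emph{small term reachability problem}: for a fixed TRS, can a given term $s$ be rewritten
into a term of size at most a given number $n$?

Their main result is the classification in Table~\ref{tab}. ``Complete'' means that the
problem belongs to the complexity class for every TRS of the given kind, and is hard
for at least one such TRS. All entries hold whether $n$ is written in unary or in binary.
We prove the whole table, as follows.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
class of TRS & in general & with confluence & \\
\midrule
length-reducing & NP-complete & in P & Thm.~\ref{thm:len}\\
linear polynomial order & NExpTime-complete & NExpTime-complete & Thm.~\ref{thm:pol}\\
polynomial order & N2ExpTime-complete & N2ExpTime-complete & Thm.~\ref{thm:pol}\\
KBO, no special symbol & PSpace-complete & PSpace-complete & Thm.~\ref{thm:kbo}\\
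\bottomrule
\end{tabular}
\caption{The complexity of small term reachability}\label{tab}
\end{table}

\paragraph{1. Upper bounds by sharing}
For polynomial orders, the algorithm of~\cite{BG} writes terms out in full, so their size
has to be bounded. This is done by combining estimates for their depth and for their number of
non-unary symbols, under the assumption that the order is \emph{size compatible}, i.e.,
gives all constants a value $\geq 2$. If equal subterms are shared, a bound on the number of
rewrite steps is enough. The assumption thus disappears, which answers a question
from the conclusion of~\cite{BG}.

\paragraph{2. Lower bounds by one simulation}
We simulate a Turing machine on terms of the form
\[ m(\text{clock},\ \text{left tape},\ \text{state and right tape}). \]
Each machine step takes one tick from the clock. The clock cannot affect the tape, so a
single correctness proof and a single confluence proof serve for all clocks. Since tape
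cells can be added on demand, only the clock has to generate anything large. For polynomial
orders, three unary rules then replace the 21 rules for addition, doubling, and squaring
in~\cite{BG}. For the Knuth-Bendix order (KBO), two rules replace a second machine encoding
in which signals travel from a counter to the head.

\paragraph{Related work}
The ingredients of the proof are known ones; what we contribute is their arrangement.
That sharing implements rewriting with polynomial overhead was shown by Dal Lago and
Martini~\cite{DLM} for orthogonal constructor systems, and by Avanzini and Moser~\cite{AM}
for arbitrary TRSs. Lemma~\ref{lem:share} is a version of the latter result, which we prove
directly. The bounds on the length of rewrite sequences in Lemma~\ref{lem:length} go
back to~\cite{Geu,Lau,HL}, and the observation that a step adds only a constant to the
height of a term appears in~\cite{CL}.
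Representing a tape by two stacks is standard. Machines driven by a counter are used
in~\cite{BCMT} for polynomial orders, in~\cite{BM} for KBOs, and in~\cite{BG} for both.
Obtaining fast growth from one or two doubling rules $gh\to hhg$ is folklore.
From~\cite{BG} we take the idea of enforcing confluence by a common reduct of size two,
the short arguments for the P and PSpace upper bounds, and the idea of enlarging the term upon
acceptance in Section~\ref{sec:large}. No result of these papers is used without proof.

\paragraph{Overview of the paper}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:tools} provides the algorithm and
the simulation. Sections~\ref{sec:len}--\ref{sec:kbo} treat the classes of TRSs in turn,
each giving the upper bound before the lower bound. Section~\ref{sec:large}, which is not
needed for Table~\ref{tab}, recovers the results of~\cite{BG} on reaching large terms.

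\section{Preliminaries}\label{sec:pre}

Our terminology follows~\cite{BN}. A TRS $R$ is a finite set of rules $l\to r$ over a
finite signature, where $l$ is not a variable and contains all variables of $r$.
The \emph{size} $|t|$ of a term is the number of nodes of its tree, and its \emph{height}
is the largest number of nodes on a path from the root to a leaf. Unary symbols are composed
as words, so $g^2h(x)$ means $g(g(h(x)))$. We call $R$ \emph{length-reducing} if
$s\to_R t$ implies $|s|>|t|$, and \emph{confluent} if any two terms reachable from the same
term have a common reduct.

An order $\succ$ \emph{orients} $R$ if $l\succ r$ for all its rules. The orders below are
reduction orders~\cite[Chapter~5]{BN}: they are well-founded, and if they orient $R$, then
$s\to_R t$ implies $s\succ t$.

\paragraph{Polynomial orders}
Each $k$-ary symbol $g$ gets a polynomial $P_g\in\mathbb{N}[x_1,\dots,x_k]$ that depends on
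all $k$ indeterminates; constants get positive values. Composition yields a polynomial
$P_t$ for each term $t$, and $s\succ t$ means that $P_s>P_t$ at all positive integer arguments.
The order is \emph{linear} if all $P_g$ have degree at most~$1$, and \emph{size compatible} if
all constants have value at least~$2$.

\paragraph{Knuth-Bendix orders}
A \emph{KBO without special symbol} is given by a strict order $>$ on the function symbols
and real weights $\omega(g)\geq 0$. All variables have the same weight $\omega_0>0$, constants
weigh at least $\omega_0$, and unary symbols have positive weight. The weight $\omega(t)$ of
a term is the sum over its nodes. We have $s\succ t$ if no variable occurs more often in $t$
than in $s$, and one of the following holds:
\begin{itemize}
\item $\omega(s)>\omega(t)$;
\item the weights agree and the root symbol of $s$ is greater than that of $t$;
\item the weights and root symbols agree, and $s_i\succ t_i$ for the first pair of
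      arguments that differ.
\end{itemize}

\paragraph{Complexity classes}
NExpTime and N2ExpTime denote nondeterministic time $2^{p}$ and $2^{2^{p}}$, where $p$ is a
polynomial in the input length. Hardness refers to polynomial-time many-one reductions.
We use that NP, PSpace, NExpTime, and N2ExpTime have complete problems, and that
nondeterministic polynomial (exponential) space equals PSpace (ExpSpace), by Savitch's
theorem~\cite{Sav}.

\section{Problem definition and two general tools}\label{sec:tools}

\begin{defi}
Fix a TRS $R$ and its signature.\footnote{One may also allow further symbols in the input term
$s$. Give them the weight $\omega_0$ and the polynomial $1+x_1+\dots+x_k$. The numbers $a$ and $A$
in Lemmas~\ref{lem:share} and~\ref{lem:length} are then $O(|s|)$ instead of constant, which
changes no result.}
An instance of the \emph{small term reachability problem} for $R$ consists of a term $s$ and
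a number $n\in\mathbb{N}$. It is positive if $s\to_R^* t$ for some $t$ with $|t|\leq n$.
\end{defi}

Our algorithms for this problem use $n$ only to compare it with the size of a term, and our
reductions use $n=1$. Hence everything up to Section~\ref{sec:kbo} holds for both unary and
binary encoding of~$n$.

\subsection*{A tool for upper bounds}

\begin{lem}\label{lem:share}
For every TRS $R$, there is a nondeterministic algorithm for small term reachability that runs in
time polynomial in $N$ and the input length whenever all rewrite sequences from $s$ have at most
$N$ steps.
\end{lem}

\begin{proof}
Let $c$ bound the sizes of the right-hand sides of $R$. A step increases the height of a term
by at most $c$, so all reachable terms have height at most $H:=|s|+cN$.

We store terms in a table. A row consists of a function symbol or variable, together with the
numbers of the earlier rows that represent its arguments. A row is added only if it is not yet
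present. By induction, different rows then represent different terms. Initially, at most $|s|$
rows represent $s$.

To perform a step, guess a rule $l\to r$ and a path leading down from the row of the current term.
Match $l$ at the end of the path, and reject if this fails. Matching inspects a constant number
of rows, since repeated variables only require comparing row numbers. For the resulting
substitution $\sigma$, add at most $c$ rows to represent $\sigma(r)$. Then go back up the path,
adding for each node a copy of its row with the argument on the path replaced by its new version.
Old rows are never changed, so exactly the chosen occurrence is rewritten. The table thus
never has more than $|s|+N(c+H)$ rows.

At a nondeterministically chosen moment, stop, compute the sizes of the represented terms row by
row in binary, and compare the size of the current term with $n$. If $a$ is the maximal arity,
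these sizes are at most $(a+1)^H$, and so have polynomially many bits.
\end{proof}

\subsection*{A tool for lower bounds}

Let $\M$ be a nondeterministic Turing machine with one tape, which is infinite to the right and
has the blank symbol $b$. It starts on the leftmost cell in state $q_0$, never moves off the tape,
and accepts by entering the state $\acc$. We regard states and tape symbols as distinct unary
function symbols, and add a constant $\#$. For words $u,v$ of tape symbols, the pair
$(u(\#),qv(\#))$ describes the configuration with state $q$ in which the reverse of $u$ lies to
the left of the head, and $v$, followed by blanks, begins at the head. Such pairs are transformed
by instances of the following \emph{instructions}:
\[
\begin{array}{r@{\ }c@{\ }l@{\quad}l}
(x,\ qa(y)) &\Rightarrow& (a'(x),\ q'(y))
  & \text{for each transition $(q,a,q',a',\mathit{right})$,}\\
(c(x),\ qa(y)) &\Rightarrow& (x,\ q'ca'(y))
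  & \text{for each transition $(q,a,q',a',\mathit{left})$ and tape symbol $c$,}\\
(x,\ q(\#)) &\Rightarrow& (x,\ qb(\#))
  & \text{for each state $q$.}
\end{array}
\]
The first two kinds are \emph{moves}, and perform one step of $\M$. Those of the third kind are
\emph{extensions}, and leave the described configuration unchanged.

\begin{defi}
A \emph{clock} has a signature consisting of $\#$ and finitely many new symbols. Over this
signature, it specifies
\begin{itemize}
\item a TRS $C$ in which both sides of each rule have a root symbol of positive arity, and
\item a pair of terms $\alpha\tick\beta$, each having $z$ as its only variable.
\end{itemize}
A \emph{tick} replaces an entire term $\sigma(\alpha)$ by $\sigma(\beta)$. A \emph{clock term} is a
ground term over this signature. It \emph{supplies $k$ ticks} if some sequence of
$C$-steps and ticks starting from it contains at least $k$ ticks.
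\end{defi}

Given a clock and a set $I$ of instructions, take a new ternary symbol $m$ and a new constant
$\top$. Let $R$ consist of $C$ and the rules
\begin{align}
m(\alpha,u,v)&\to m(\beta,u',v') &&\text{for each $(u,v)\Rightarrow(u',v')$ in $I$,}\label{r:step}\\
m(z,x,\acc(y))&\to\top.\label{r:acc}
\intertext{Let $G$ consist of $m$, $\top$, and the clock symbols of positive arity. We obtain
$\Rc$ from $R$ by adding}
g(x_1,\dots,x_k)&\to b(\#) &&\text{for each $g\in G$, where $k$ is its arity.}\label{r:sink}
\end{align}

\begin{lem}\label{lem:conf}
The TRS $\Rc$ is confluent.
\end{lem}

\begin{proof}
Let $\overline{t}$ result from $t$ by replacing every outermost subterm whose root is in $G$ by
$b(\#)$. Then $t\to^*\overline{t}$ by~\eqref{r:sink}. Each side of each rule either has its root in
$G$ or equals $b(\#)$. Therefore $s\to t$ implies $\overline{s}=\overline{t}$, and so every term
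reachable from $s$ rewrites to $\overline{s}$.
\end{proof}

\begin{lem}\label{lem:sim}
Let $s=m(t,\#,q_0wb^j(\#))$ for a clock term $t$, an input word $w$, and $j\geq0$. The following
holds both for $R$ and for $\Rc$.
\begin{enumerate}
\item[(a)] If $s$ rewrites to a term of size $1$, then $\M$ accepts $w$.
\item[(b)] If $k$ instructions from $I$ lead from $(\#,q_0wb^j(\#))$ to a pair with state $\acc$,
      and $t$ supplies $k$ ticks, then $s$ rewrites to $\top$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As long as the root is $m$, the first argument is a clock term and the other two describe a
configuration that $\M$ can reach on input $w$. Indeed, these two contain no symbol from $G$, so
they change only through~\eqref{r:step}. The root $m$ disappears either by~\eqref{r:sink}, which
gives the irreducible term $b(\#)$ of size~$2$, or by~\eqref{r:acc}, which requires the state $\acc$.

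(b) Follow the sequence of $C$-steps and ticks in the first argument, performing the $i$th tick
together with the $i$th instruction by~\eqref{r:step}. After $k$ ticks, apply~\eqref{r:acc}.
\end{proof}

For each lower bound, it now remains to choose a clock that supplies enough ticks and to orient
the rules.

\section{Length-reducing systems}\label{sec:len}

For a length-reducing TRS, Lemma~\ref{lem:share} applies with $N=|s|$ and gives the NP
\emph{upper bound}. If the TRS is also confluent, every term reachable from $s$ rewrites to the
unique normal form of $s$, which is therefore a smallest reachable term. It is found in
deterministic polynomial time by applying at most $|s|$ steps to terms of size at most $|s|$.

For the \emph{lower bound}, we let the clock count in unary, using a unary symbol $f$. The next
lemma will also be used for polynomial orders.

\begin{lem}\label{lem:time}
Let $I$ contain all instructions, and let the tick be $ff(z)\tick z$. Assume that all runs of $\M$
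on $w$ have at most $T$ steps, and that the clock term $t$ satisfies $t\to_C^*f^{4T}(t')$ for some
$t'$. Then, both for $R$ and for $\Rc$, the term $m(t,\#,q_0w(\#))$ rewrites to a term of size $1$
iff $\M$ accepts~$w$.
\end{lem}

\begin{proof}
The term $t$ supplies $2T$ ticks, and each step of $\M$ needs one move and at most one extension.
Now apply Lemma~\ref{lem:sim}.
\end{proof}

Let $\M$ accept an NP-complete language in time $p$. Here and below, $p$ abbreviates $p(|w|)$ for
a suitable polynomial. With $C=\emptyset$ and $t=f^{4p}(\#)$, Lemma~\ref{lem:time} is a
polynomial-time reduction to small term reachability for $R$. This TRS is length-reducing:
no rule duplicates a variable, the rules~\eqref{r:step} remove two symbols $f$ and increase the
number of other symbols by at most one, and~\eqref{r:acc} produces a constant. We have shown:

\begin{thm}\label{thm:len}
Small term reachability is in NP for every length-reducing TRS, and NP-complete for some such TRS.
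It is in P for every confluent length-reducing TRS.
\end{thm}

\section{Systems oriented by a polynomial order}\label{sec:pol}

The \emph{upper bounds} follow from Lemma~\ref{lem:share} and the classical estimate for the number
of rewrite steps.

\begin{lem}\label{lem:length}
If a polynomial order orients $R$, then the length of rewrite sequences from $s$ is at most doubly
exponential in $|s|$. If the order is linear, it is at most exponential.
\end{lem}

\begin{proof}
Let $[t]$ be the value of $P_t$ when all variables are set to $1$. This positive integer decreases
in every step, so it suffices to bound $[s]$. Choose $A,D\geq1$ with $P_g(1,\dots,1)\leq A$ and
$\deg P_g\leq D$ for all $g$. Then $P_g\leq AX^D$ at arguments between $1$ and $X$. By induction on
$h$, terms of height at most $h$ have value at most $A^{hD^h}$. Thus $[s]\leq A^{|s|D^{|s|}}$, and
in the linear case we can take $D=1$.
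\end{proof}

For the \emph{lower bounds}, we keep the instructions and the tick of Lemma~\ref{lem:time}.
We use the following clock rules, over the unary symbols $f,d$ and $f,d,e$, respectively:
\[
C_1=\{\,df(x)\to ffd(x)\,\},\qquad
C_2=C_1\cup\{\,ed(x)\to dde(x),\ \ ef(x)\to f(x)\,\}.
\]
A symbol $d$ that passes through a block of symbols $f$ doubles its length. Hence
$d^if^k(x)\to^*f^{k2^i}d^i(x)$, and in the same way $e^id(x)\to^*d^{2^i}e^i(x)$. It follows that
\begin{align*}
d^pf^4(\#)&\ \to_{C_1}^*\ f^{4\cdot2^p}d^p(\#),\\
e^pdf^4(\#)&\ \to_{C_2}^*\ d^{2^p}e^pf^4(\#)\ \to_{C_2}^*\ d^{2^p}f^4(\#)
            \ \to_{C_2}^*\ f^{4\cdot2^{2^p}}d^{2^p}(\#).
\end{align*}
The two clock terms on the left can be written down in polynomial time. Let $\M$ accept an
NExpTime-complete language in time $2^p$, or an N2ExpTime-complete language in time $2^{2^p}$.
Then Lemma~\ref{lem:time} reduces this language to small term reachability for the TRS $\Rc$ built
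from $C_1$ or $C_2$, respectively. By Lemma~\ref{lem:conf}, this TRS is confluent.

\begin{lem}\label{lem:orient}
A size compatible polynomial order orients $\Rc$. For $C_1$, it can be chosen linear.
\end{lem}

\begin{proof}
Interpret all states and tape symbols by $x+1$, and let
\[
P_\#=2,\quad P_\top=4,\quad P_m=x_1+x_2+x_3+1,\quad P_f=x+3,\quad P_d=3x+1,\quad P_e=4x^2.
\]
Only $P_e$ is not linear. For the three clock rules and $x\geq1$, we have
\[
3x+10>3x+7,\qquad 36x^2+24x+4>36x^2+4,\qquad 4(x+3)^2>x+3.
\]
In~\eqref{r:step}, the first argument loses $6$, while the other two together gain at most $1$.
For~\eqref{r:acc}, we have $z+x+y+2\geq5>4$. In~\eqref{r:sink}, every left-hand side has value at
least $4$, and $b(\#)$ has value~$3$.
\end{proof}

This completes the proof of the following theorem.

\begin{thm}\label{thm:pol}
Small term reachability is in N2ExpTime for every TRS oriented by a polynomial order, and in
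NExpTime if the order is linear. It is N2ExpTime-complete for some confluent TRS oriented by a size
compatible polynomial order, and NExpTime-complete for some confluent TRS oriented by a size
compatible linear polynomial order.
\end{thm}

\section{Systems oriented by a Knuth-Bendix order without special symbol}\label{sec:kbo}

For the \emph{upper bound}, let $W$ be the largest weight of a symbol or variable, and let
$\varepsilon>0$ be the least weight of a variable, constant, or unary symbol. A tree has more
leaves than nodes with two or more children, so at least half of the nodes of any term weigh at
least $\varepsilon$. Rewriting does not increase weight. Thus $s\to^*t$ implies
\[ \varepsilon|t|/2\ \leq\ \omega(t)\ \leq\ \omega(s)\ \leq\ W|s|. \]
We can therefore guess a rewrite sequence in polynomial space, keeping only the current term, and
accept once its size is at most $n$. By Savitch's theorem, the problem is in PSpace.

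For the \emph{lower bound}, we need a clock that ticks exponentially often without growing. It
has constants $\zero,\one,\two$ and a binary symbol $\circ$, which we write as juxtaposition,
associating to the left. Thus $z\,\two\,\zero$ is $(z\circ\two)\circ\zero$, and in this section
$t\,\zero^k$ is $t$ followed by $k$ zeros. Every nonempty prefix of such a list is a subterm. The clock is
\[
C=\{\,z\,\two\,\zero\to z\,\one\,\two,\ \ z\,\one\,\zero\to z\,\zero\,\two\,\}
\qquad\text{with the tick}\qquad z\,\two\ \tick\ z\,\zero.
\]

\begin{lem}\label{lem:count}
For all clock terms $t$ and all $k\geq0$, some sequence of $C$-steps and $2^k$ ticks leads from
$t\,\two\,\zero^k$ to $t\,\zero^{k+1}$.
\end{lem}

\begin{proof}
For $k=0$, this is one tick. For $k+1$, we use the induction hypothesis twice, at the arrows
$\leadsto$:
\[
t\,\two\,\zero^{k+1}\ \to_C\ t\,\one\,\two\,\zero^k\ \leadsto\ t\,\one\,\zero^{k+1}
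\ \to_C\ t\,\zero\,\two\,\zero^k\ \leadsto\ t\,\zero^{k+2}.\qedhere
\]
\end{proof}

Let $\M$ accept a PSpace-complete language, and choose $p$ so that $\M$ visits at most $p$ cells
and makes at most $2^p$ steps. Let $I$ consist of the moves only, and put
\[ s_w=m(\#\,\two\,\zero^p,\ \#,\ q_0wb^p(\#)). \]
All visited cells are present from the start, so no extension is needed, and the clock term
supplies $2^p$ ticks. By Lemma~\ref{lem:sim}, the confluent TRS $\Rc$ rewrites $s_w$ to a term of
size $1$ iff $\M$ accepts $w$.

\begin{lem}\label{lem:kbo}
A KBO without special symbol orients $\Rc$.
\end{lem}

\begin{proof}
Give $\top$ the weight $3$ and all other symbols and the variables the weight $1$, and let
$\two>\one>\zero$. No rule duplicates a variable. The rules~\eqref{r:acc} and~\eqref{r:sink}
decrease the weight. The clock rules and the rules~\eqref{r:step} preserve the weight and the root
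symbol, and they decrease the first argument, since $z\,\two\succ z\,\one\succ z\,\zero$.
\end{proof}

Together, the two bounds give the last row of Table~\ref{tab}.

\begin{thm}\label{thm:kbo}
Small term reachability is in PSpace for every TRS oriented by a KBO without special symbol, and
PSpace-complete for some confluent TRS of this kind.
\end{thm}

\section{A variant: large term reachability}\label{sec:large}

The \emph{large term reachability problem} asks for a reachable term $t$ with $|t|\geq n$.

For the \emph{upper bounds}, we argue as in~\cite{BG}. For a length-reducing TRS, it suffices to
compare $|s|$ with $n$. For any terminating TRS, one can guess steps until the size is at least
$n$. A step multiplies the size by at most a constant, so this takes space polynomial in $|s|+n$.
In addition, the algorithms of Sections~\ref{sec:pol} and~\ref{sec:kbo} still apply, with the
comparison reversed.

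For the \emph{lower bounds}, we remove $\top$ and its rule~\eqref{r:sink} from $\Rc$, and
give~\eqref{r:acc} a new right-hand side with root in $G$. The proof of Lemma~\ref{lem:conf} is
unaffected. By the proof of Lemma~\ref{lem:sim}, the new rule can become applicable only if $\M$
accepts $w$.

In the system of Section~\ref{sec:kbo}, use $m(z,x,\acc(y))\to m(z,x,bb(y))$. The KBO of
Lemma~\ref{lem:kbo} orients the result once all states get the weight $3$. Only the new rule
increases the size, and the simulation preserves it. Hence a term of size at least $|s_w|+1$ is
reachable from $s_w$ iff $\M$ accepts $w$.

In the system of Section~\ref{sec:pol} built from $C_1$, use $m(z,x,\acc(y))\to dd(z)$. The order of
Lemma~\ref{lem:orient} orients the result once we set $P_m=9x_1+x_2+x_3+2$, since
$9z+x+y+3>9z+4$. Assume $p\geq|w|$, and let
\[ s=m(d^pf^8(\#),\ \#,\ q_0w(\#)),\qquad n=16\cdot2^p. \]
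If $\M$ accepts $w$, we can generate $8\cdot2^p$ symbols $f$, spend at most half of them on the run,
and then quadruple the rest by $dd$. This gives a term of size at least $n$. For the converse, define
$\mu(d(t))=2\mu(t)$, and $\mu(g(t_1,\dots,t_k))=1+\sum_i\mu(t_i)$ for $g\neq d$. On ground terms,
$|t|\leq\mu(t)$, and only the new rule can increase $\mu$. If $\M$ does not accept $w$, all reachable
terms thus have size at most $\mu(s)=9\cdot2^p+|w|+4<n$. As $n$ has polynomially many bits, this is a
polynomial-time reduction for binary encoding. In summary:

\begin{thm}
For terminating TRSs, large term reachability is in PSpace if $n$ is unary and in ExpSpace if $n$ is
binary. For either encoding, it is decidable in linear time for length-reducing TRSs, in PSpace for
TRSs oriented by a KBO without special symbol, and in NExpTime for TRSs oriented by a linear
polynomial order. The last two bounds are attained by confluent TRSs: the former for either encoding,
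and the latter for binary encoding and a size compatible order.
\end{thm}

\section{Conclusion}

The classification of Baader and Giesl follows from a sharing algorithm, elementary bounds on the
values and weights of terms, and one machine simulation with five clock rules in total. The proof gives
slightly more than the original statements. The upper bounds hold for all polynomial orders, and in
our hard systems no variable is repeated on either side of a rule, whereas the N2ExpTime-hard system
of~\cite{BG} duplicates variables. On the other hand, the PSpace-hard system of~\cite{BG} has the
additional feature of using only symbols of arity at most one, which ours does not share.

Lemmas~\ref{lem:share}, \ref{lem:conf}, and~\ref{lem:sim} do not mention a reduction order. They can
therefore be tried on the other termination methods proposed for study in~\cite{BG}, such as matrix
interpretations. What is needed in each case is a bound on the number of rewrite steps, and a
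sufficiently long-running clock for which the method proves termination of the simulation.

\end{document}
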